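\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\renewcommand{\qedsymbol}{q.e.d.}

\newcommand{\g}{\mathfrak g}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\z}{\mathfrak z}
\newcommand{\n}{\mathfrak n}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\zge}{\z_\g(e)}
\newcommand{\zgc}{\z_\g(c)}
\newcommand{\nge}{\n_\g(e)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\begin{center}
{\Large\bf The cyclic element, Abelian centralisers, and the normaliser
of the centraliser of a regular nilpotent element}
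\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section*{Introduction}

A linear form $\xi$ on a finite-dimensional Lie algebra $\mathfrak a$ gives
rise to the \emph{Kirillov form} $(x,y)\mapsto\xi([x,y])$. Its kernel is the
stabiliser of $\xi$ in the coadjoint representation. The least dimension of
such a kernel is the \emph{index} of $\mathfrak a$, and algebras of index
zero are called \emph{Frobenius}. For an algebraic $\mathfrak a$, the Kirillov
form of $\xi$ is nondegenerate exactly when the coadjoint orbit of $\xi$ is
open.

We work over an algebraically closed field $\Bbbk$ of characteristic zero.
Let $e$ be a nilpotent element of a simple Lie algebra $\g$. Write $\zge$ for
its centraliser and $\nge$ for the normaliser of $\zge$ in $\g$.
D.\,Panyushev proved in \cite[Theorem~5.5]{Pa} that \emph{if $e$ is regular,
then $\nge$ is Frobenius, and a lowest root vector $q$ represents the open
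coadjoint orbit}. The purpose of this note is to give a short algebraic proof
of this theorem.

The argument of \cite{Pa} starts from the fact, due to B.\,Kostant \cite{Ko},
that the \emph{cyclic element} $c=e+q$ is regular semisimple. It produces an
auxiliary regular nilpotent element $\hat f$, uses a compact real form to show
that $\z_\g(\hat f)$ is complementary to $[\g,e]$, and converts this complement
into a second one. M.\,Ra\"\i s \cite[II, \S3]{Ra} related the structure matrix
of $\nge$ to the convolution of invariants studied by Arnold and Givental.
A.\,Moreau's work on the index of $\nge$ for arbitrary $e$ \cite{Mo} quotes the
regular case from \cite{Pa}. Closest to the present note is a computation of
Y.\,Dinar \cite[\S2.2]{Di}, made for the theory of $W$-algebras. He takes from
\cite{Ko} a basis of the Cartan subalgebra $\zgc$ and expresses its Gram matrix
through brackets with $q$. Together with the symmetry of the matrix
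$\mathfrak D$ of Corollary~\ref{det} below, his formula also yields Panyushev's
theorem.

Our proof needs no real form, no transversal slice, and no choice of bases or
computation of a pairing. It shows that a vector of $\zge$ in the kernel of the
Kirillov form would give, by the single identity \eqref{identity}, an element
of $\zgc\cap[\g,\zgc]=\{0\}$. We assume only the basic structure theory of
$\g$, the Jacobson--Morozov theorem, the theory of $\tri$-modules, and the
normal form of a regular nilpotent element. No result of \cite{Pa} is assumed,
and Kostant's theorem on $c$ is reproved in a few lines.

Section~\ref{cyclic} contains two lemmas on centralisers and cyclic elements.

In Section~\ref{regular}, we prove the main theorem (Theorem~\ref{main}).
Two corollaries follow. The first describes the open orbit. The second is the
decomposition $\g=\z_\g(\hat f)\oplus[\g,e]$, for which a proof avoiding
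$\mathbb C$ was requested in \cite[\S6]{Pa}.

Section~\ref{abelian} is not needed for the main theorem. There we apply the
lemma on cyclic elements to another result of \cite{Pa}: a nilpotent element
with Abelian centraliser is regular. Section~\ref{problems} mentions two
questions that the method leaves open.

\section{Centralisers and cyclic elements}\label{cyclic}

Fix a triangular decomposition $\g=\ut_-\oplus\te\oplus\ut_+$, with simple
roots $\alpha_1,\dots,\alpha_p$. The highest root is
$\lambda=\sum n_i\alpha_i$, where all $n_i>0$. Let $e_\alpha$ denote a nonzero
root vector. Orthogonal complements are taken with respect to the Killing form
$\Phi$, so that $\z_\g(a)^\perp=[\g,a]$ for $a\in\g$. One always has
$\dim\z_\g(a)\ge p$, and $a$ is \emph{regular} if equality holds.
The first lemma is classical.

\begin{lemma}\label{comm}
The centraliser of a regular element is Abelian.
\end{lemma}

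\begin{proof}
The map $a\mapsto\z_\g(a)$ is a morphism from the open set of regular elements
to a Grassmannian. Commutativity is a closed condition, and it holds on the
dense subset of regular semisimple elements.
\end{proof}

Let $e\ne0$ be nilpotent and let $\{e,h,f\}$ be an $\tri$-triple. After
conjugation, $h$ is a dominant element of $\te$. Put
$\g(i)=\{x\in\g\mid [h,x]=ix\}$. The subalgebra $\zge$ is graded and has no
components of negative degree. All degrees occurring in $\g$ lie between $-d$
and $d$, where $d=\lambda(h)\ge2$. Set
\[
 m=d+2,\qquad q=e_{-\lambda}\in\g(-d),\qquad c=e+q .
\]
Since $q$ commutes with all elements of negative degree,
\begin{equation}\label{rule}
 [c,x]=[q,x]\ \text{ for } x\in\zge,\qquad
 [c,y]=[e,y]\ \text{ for } y\in\textstyle\bigoplus_{i<0}\g(i).
\end{equation}
Let $c=c_s+c_n$ be the Jordan decomposition. The automorphism used in the next
proof comes from \cite{Ko} and \cite[\S9]{Sp}, see also \cite{EKV}. Part (ii)
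is a standard device in the theory of graded Lie algebras \cite{Vi}.

\begin{lemma}\label{jordan}
{\sf (i)} $\dim\zgc\le\dim\zge$.

{\sf (ii)} There is $t\in\g(0)$ such that $[t,c_s]=0$ and $[t,c_n]=c_n$.
In particular, the operator $(\ad t)(\ad t-1)$ annihilates $c$.
\end{lemma}

\begin{proof}
(i) The component of highest degree of any element of $\zgc$ commutes with $e$.
So, if $\zgc$ is filtered by degree, the associated graded space embeds in
$\zge$.

(ii) The Jacobson--Morozov theorem in the reductive algebra $\z_\g(c_s)$ gives
a solution $t\in\g$ of the two equations (take $t=0$ if $c_n=0$). Let $\zeta$
be a primitive $m$th root of unity, and let $\vartheta$ be the automorphism of
$\g$ acting on $\g(i)$ by $\zeta^i$. Then $\g^\vartheta=\g(0)$ and
$\vartheta c=\zeta^2c$. Hence $\vartheta c_s=\zeta^2c_s$ and
$\vartheta c_n=\zeta^2c_n$. Therefore $t,\vartheta t,\dots,\vartheta^{m-1}t$
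are all solutions, and their average is a solution in $\g(0)$.
\end{proof}

\section{The normaliser in the regular case}\label{regular}

In this section $e$ is regular. We take it in the normal form
$e=e_{\alpha_1}+\dots+e_{\alpha_p}$, with $\alpha_i(h)=2$ for all $i$. Then
$\g(0)=\te$. No nonzero element of $\te$ commutes with $e$, so $\zge$ lies in
positive degrees.

\begin{proposition}[Kostant]\label{cartan}
$\zgc$ is a Cartan subalgebra of $\g$.
\end{proposition}

\begin{proof}
Take $t\in\te$ as in Lemma~\ref{jordan}(ii). Each of the numbers
$\alpha_1(t),\dots,\alpha_p(t),-\lambda(t)$ is $0$ or $1$. Since
$-\lambda(t)+\sum n_i\alpha_i(t)=0$, they all vanish. Thus $t=0$ and
$c_n=[t,c_n]=0$. So $c$ is semisimple, and it is regular by
Lemma~\ref{jordan}(i).
\end{proof}

The next statement is the key step.

\begin{proposition}\label{key}
If $x\in\zge$ and $[q,x]\in\Ima(\ad e)^2$, then $x=0$.
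\end{proposition}

\begin{proof}
Both hypotheses pass to the homogeneous components of $x$, so let $x\in\g(k)$
with $0<k\le d$. Write $[q,x]=[e,y]$, where $y=[e,u]$ and $u\in\g(k-m-2)$.
Then $y\in\g(k-m)$, and both $u$ and $y$ have negative degree. By \eqref{rule},
we have $y=[c,u]$, and $w:=x-y$ lies in $\zgc$. Now $[h,w]=kx-(k-m)y=kw+my$,
that is,
\begin{equation}\label{identity}
 k\,w=[h,w]-m\,[c,u].
\end{equation}
As $w$ and $c$ belong to $\zgc$, the left-hand side is in $\zgc$ and the
right-hand side is in $[\g,\zgc]$. The latter space is the sum of the root
spaces of the Cartan subalgebra $\zgc$, so both sides vanish. Hence $x=y$, and
comparing degrees gives $x=0$.
\end{proof}

Let $N_\g(e)$ be the connected subgroup of the adjoint group with Lie algebra
$\nge$.

\begin{theorem}[Panyushev]\label{main}
The form $\omega(a,b)=\Phi(e_{-\lambda},[a,b])$ is nondegenerate on $\nge$.
Thus $\nge$ is a Frobenius Lie algebra, and the $N_\g(e)$-orbit of
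$\Phi(e_{-\lambda},\cdot\,)$ is open in $\nge^*$.
\end{theorem}

\begin{proof}
Write $\z=\zge$ and $\n=\nge$. For $s\in\g$ and $x\in\z$, we have
$[e,[s,x]]=[[e,s],x]$. So $s\in\n$ if and only if $[e,s]$ commutes with $\z$.
Since $\z$ is Abelian and contains $e$, this means that $[e,s]\in\z$. Therefore
\[
 \n=\Ker(\ad e)^2,\qquad \n^\perp=\Ima(\ad e)^2,\qquad \dim\n/\z\le\dim\z .
\]
For $x\in\z$, the linear form $\omega(x,\cdot\,)=\Phi([q,x],\cdot\,)$ vanishes
on $\z$. By Proposition~\ref{key}, it vanishes on $\n$ only if $x=0$. The
resulting map $\z\to(\n/\z)^*$ is thus injective, and hence bijective. An
element of the kernel of $\omega$ lies in $\z$ by surjectivity, and is then
zero by injectivity.
\end{proof}

The proof of the main theorem is now complete. We next recover Corollary~5.6
and Proposition~5.3 of \cite{Pa}.

\begin{corollary}\label{det}
Let $x_1,\dots,x_p$ be a basis of $\zge$, and consider the matrix
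$\mathfrak D=([x_i,[x_j,f]])$ over the symmetric algebra of $\zge$. It is
symmetric, and $\det\mathfrak D$ is a nonzero multiple of $e_\lambda^{\,p}$.
The open orbit in $\nge^*$ is $\{\xi\mid\xi(e_\lambda)\ne0\}$.
\end{corollary}

\begin{proof}
Symmetry follows from $[x_i,x_j]=0$. We may assume that the $x_i$ are
homogeneous and $x_p=e_\lambda$. Since $[e,[x_j,f]]=[x_j,h]$ is a nonzero
multiple of $x_j$, the elements $x_i$ and $[x_j,f]$ form a basis of $\nge$. In
this basis, the Kirillov form of $\xi$ has determinant
$(\det\mathfrak D)(\xi)^2$. By the theorem, $\det\mathfrak D$ does not vanish
at $\Phi(q,\cdot\,)$, so it contains the monomial $e_\lambda^{\,p}$. It
contains no other monomial, because $\det\mathfrak D$ is an eigenvector of $h$
and all other monomials of degree $p$ have smaller weight. The last assertion
follows, since there is only one open orbit.
\end{proof}

The map $\ad e:\g(-2)\to\te$ is bijective, so the equation
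$[e,\hat f]=[e_\lambda,q]$ defines an element $\hat f\in\g(-2)$.

\begin{corollary}\label{slice}
$\g=\z_\g(\hat f)\oplus[\g,e]$.
\end{corollary}

\begin{proof}
For $x\in\zge$, the element $[q,x]\in\te\oplus\ut_-$ is orthogonal to the
Abelian algebra $\zge$. Hence $[q,x]=[e,y]$ for a unique $y\in\ut_-$. By
Proposition~\ref{key}, $y\in[\g,e]$ only if $x=0$. So these elements $y$ form a
$p$-dimensional complement $M$ to $[\g,e]$.

By \eqref{rule}, both $x-y$ and $e_\lambda+\hat f$ lie in $\zgc$, and therefore
commute. The $\ut_-$-component of their bracket is $[\hat f,y]$, whence
$M\subset\z_\g(\hat f)$. Finally, $[e_\lambda,q]$ is a nonzero multiple of the
coroot of $\lambda$, which involves every simple coroot. So $\hat f$ involves
every $e_{-\alpha_i}$ and is regular. Thus $M=\z_\g(\hat f)$.
\end{proof}

\section{On nilpotent elements with Abelian centraliser}\label{abelian}

The converse of Lemma~\ref{comm} goes back to a problem of Steinberg and was
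first obtained by classification, see \cite{Ku}. The uniform proof in
\cite[Theorem~3.3]{Pa} combines a theorem of R.\,Brylinski and Kostant on the
centre of $\zge$ \cite{BK} with a lemma of T.\,A.\,Springer \cite[9.6]{Sp}.
The element $t$ of Lemma~\ref{jordan} allows one to do without these two
results. We keep two ideas from \cite{Pa}. One is the lifting of $\zge$ to
$\zgc$. The other is the use of commuting $\tri$-triples, as in the proof of
\cite[Theorem~2.3]{Pa}, which builds on work of Brylinski and Kostant.
We return to the notation of Section~\ref{cyclic}.

\begin{proposition}\label{ss}
If $\zge$ is Abelian, then $c$ is semisimple.
\end{proposition}

\begin{proof}
1. An element of $\zge\cap\g(0)$ commutes with $f$ and with $\zge$, which
together generate $\g$. Hence $\zge\cap\g(0)=\{0\}$.

Take $t$ as in Lemma~\ref{jordan}(ii). Replacing it with its semisimple part,
we may assume that $t$ is semisimple. The operator $(\ad t)(\ad t-1)$ preserves
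degrees, so it annihilates both $e$ and $q$. Put
\[
 e''=[t,e],\qquad e'=e-e'',\qquad h''=2t,\qquad h'=h-h''.
\]
Then $[t,e']=0$ and $[t,e'']=e''$. Since $c_n=e''+[t,q]$, the component of
degree $4$ of the equality $[c,c_n]=0$ reads $[e,e'']=0$. Thus
$e',e''\in\zge$.

2. We have $[e,[e'',f]]=[e'',h]=-2e''=[e,h'']$. As $\zge\cap\g(0)=\{0\}$, it
follows that $[e'',f]=h''$, and so $[e',f]=h'$. Let $f'$ and $f''$ be the
components of $f$ on which $\ad t$ has eigenvalues $0$ and $-1$, respectively.
Decomposing the last two equalities under $\ad t$ gives
\[
 [e',f']=h',\qquad [e'',f'']=h'',\qquad [e'',f']=0 .
\]
So the triples $\{e',h',f'\}$ and $\{e'',h'',f''\}$, either of which may be
zero, satisfy the $\tri$-relations. The elements $e',f'$ commute with $e''$ and
$h''$, hence also with $f''$. Thus $\g$ is a module over $\tri\oplus\tri$.

3. Let $v$ be a highest weight vector of this module, of weight $(a,b)$, and
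put $v_1=b[f',v]-a[f'',v]$. Then $[e',v_1]=ab\,v=-[e'',v_1]$, so $v_1\in\zge$.
As $\zge$ is Abelian, $[e',v_1]=0$, that is, $ab=0$. Hence
$(\ad h')(\ad h'')=0$.

Choose a Cartan subalgebra containing $h'$ and $h''$, and positive roots for
which $h=h'+h''$ is dominant. Every root vanishes on $h'$ or on $h''$, so both
elements are dominant. One of them is annihilated by the highest root, and is
therefore zero. If $h'=0$, then $[t,q]=-\frac d2q$, which contradicts
$(\ad t)(\ad t-1)q=0$. Thus $t=0$ and $c_n=0$.
\end{proof}

\begin{theorem}
A nilpotent element $e$ of a semisimple Lie algebra is regular if its
centraliser is Abelian.
\end{theorem}

\begin{proof}
We may assume that the algebra is simple; then $e\ne0$. Choose a basis of
$\zge$ consisting of elements $x_i\in\g(k_i)$, $0\le k_i\le d$. Each $[q,x_i]$
is orthogonal to $\zge$, so $[q,x_i]=[e,y_i]$ with $y_i\in\g(k_i-m)$. By
\eqref{rule} and Lemma~\ref{jordan}(i), the elements $w_i=x_i-y_i$ form a basis
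of $\zgc$. Since $[x_i,x_j]=0$, all components of $[w_i,w_j]$ have degree at
most $k_i+k_j-m<k_j$. Hence $[w_i,w_j]$ is a linear combination of those $w_l$
for which $k_l<k_j$, and the Lie algebra $\zgc$ is nilpotent. By
Proposition~\ref{ss}, it is also reductive of rank $p$. So it is a Cartan
subalgebra, and $\dim\zge=\dim\zgc=p$.
\end{proof}

\section{Two remaining questions}\label{problems}

Let $e$ be any nonzero nilpotent element, and let $\mathfrak d_\g(e)$ be the
centre of $\zge$.

$\bullet$ The request in \cite[\S6]{Pa} for proofs avoiding $\mathbb C$
concerns two statements. One is Corollary~\ref{slice}. The other is the
nondegeneracy of $\Phi$ on $\mathfrak d_\g(e)\oplus\mathfrak d_\g(f)$, which
we have not treated.

$\bullet$ The formula $\ind\nge=\rk\g-\dim\mathfrak d_\g(e)$, conjectured in
\cite{Pa}, is obtained in \cite{Mo} with the help of case distinctions and
computer calculations. Is there a uniform proof along the lines of
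Section~\ref{regular}? There are two obstacles: in general $c$ is not
semisimple \cite{EKV}, and $\nge$ is smaller than $\Ker(\ad e)^2$.

\begin{thebibliography}{EKV}

\bibitem[BK]{BK} R.\,Brylinski and B.\,Kostant. Nilpotent orbits, normality,
and Hamiltonian group actions. \emph{J. Amer. Math. Soc.} {\bf 7} (1994),
269--298.

\bibitem[Di]{Di} Y.\,I.\,Dinar. Frobenius manifolds from regular classical
$W$-algebras. \emph{Adv. Math.} {\bf 226} (2011), 5018--5040; arXiv:1001.0611.

\bibitem[EKV]{EKV} A.\,G.\,Elashvili, V.\,G.\,Kac and E.\,B.\,Vinberg. Cyclic
elements in semisimple Lie algebras. \emph{Transform. Groups} {\bf 18} (2013),
97--130; arXiv:1205.0515.

\bibitem[Ko]{Ko} B.\,Kostant. The principal three-dimensional subgroup and the
Betti numbers of a complex simple Lie group. \emph{Amer. J. Math.} {\bf 81}
(1959), 973--1032.

\bibitem[Ku]{Ku} J.\,F.\,Kurtzke. Centralizers of irregular elements in
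reductive algebraic groups. \emph{Pacific J. Math.} {\bf 104} (1983), 133--154.

\bibitem[Mo]{Mo} A.\,Moreau. Indice du normalisateur du centralisateur d'un
\'el\'ement nilpotent dans une alg\`ebre de Lie semi-simple. \emph{Bull. Soc.
Math. France} {\bf 134} (2006), 83--117; arXiv:math/0407277.

\bibitem[Pa]{Pa} D.\,I.\,Panyushev. The index of a Lie algebra, the centraliser
of a nilpotent element, and the normaliser of the centraliser. \emph{Math. Proc.
Cambridge Philos. Soc.} {\bf 134} (2003), 41--59; arXiv:math/0107031.

\bibitem[Ra]{Ra} M.\,Ra\"\i s. Notes sur l'indice des alg\`ebres de Lie, I and
II. arXiv:math/0605499 and arXiv:math/0605500.

\bibitem[Sp]{Sp} T.\,A.\,Springer. Regular elements of finite reflection
groups. \emph{Invent. Math.} {\bf 25} (1974), 159--198.

\bibitem[Vi]{Vi} E.\,B.\,Vinberg. The Weyl group of a graded Lie algebra.
\emph{Math. USSR-Izv.} {\bf 10} (1976), 463--495.

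\end{thebibliography}

\end{document}
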